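\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\Cs}{\mathrm C}
\newcommand{\ve}{\varepsilon}
\newcommand{\vxi}{{\boldsymbol\xi}}
\newcommand{\vb}{{\boldsymbol b}}
\newcommand{\vece}{{\boldsymbol e}}
\newcommand{\vl}{{\boldsymbol l}}
\newcommand{\vm}{{\boldsymbol m}}
\newcommand{\vp}{{\boldsymbol p}}
\newcommand{\vq}{{\boldsymbol q}}
\newcommand{\vr}{{\boldsymbol r}}
\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\vw}{{\boldsymbol w}}
\newcommand{\vx}{{\boldsymbol x}}
\newcommand{\vz}{{\boldsymbol z}}
\newcommand{\bn}{{\boldsymbol 0}}
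\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title[Optimal rates of equidistribution]{Optimal rates of equidistribution for $\SL(2,\R)\ltimes(\R^2)^{\oplus k}$ and application to inhomogeneous quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Str\"ombergsson and Vishe proved that two families of lifts of closed horocycles of length $\asymp 1/y$ equidistribute in congruence quotients of $\SL(2,\R)\ltimes(\R^2)^{\oplus k}$, with an error $y^{1/4-\ve}$ plus a Diophantine term. For almost every lift we raise $\frac14$ to the best possible exponent, which is $\frac12$ in the absence of small eigenvalues, and we find the Hausdorff dimension of the set of lifts which miss a prescribed exponent. For every lift we replace $y^{1/4-\ve}$ by $o(y^{1/4})$. We also treat test functions of low regularity, and obtain the sharp rate for the Diophantine members of one of the two families. In the associated Oppenheim problem of signature $(2,2)$ we obtain the exponent $\frac12$ for algebraic shifts, and the optimal exponent $\frac23$ for almost all shifts.
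\end{abstract}

\maketitle

\section{Introduction}

Ratner's theorems \cite{Ratner} describe the limit distribution of every unipotent orbit in a homogeneous space of finite volume, but they give no rate. Polynomial rates are now known in many settings, usually with a small unspecified exponent; see for example \cite{Kim}, \cite{LMW}, \cite{Lin}. Much more precise results are available for
\[
G=\SL(2,\R)\ltimes(\R^2)^{\oplus k}.
\]
They are due to Str\"ombergsson \cite{S15} for $k=1$, to Str\"ombergsson and Vishe \cite{SV} for two families of orbits when $k\geq2$, and to Str\"ombergsson, S\"odergren and Vishe \cite{SSV}, who treat general orbits by the delta method. These papers apply Weil's bound to each modulus separately, and they stop at the exponent $\frac14$. It is suggested in \cite[Sec.\ 1.1]{S15} that the truth is $\frac12$ under a suitable Diophantine condition. Here we study the optimal exponent for the orbits of \cite{SV}, and its dependence on the orbit and on the test function.

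Let us describe the setting. Fix $k,N\geq1$. We write the elements of $(\R^2)^{\oplus k}$ as $2\times k$ matrices, so that the product in $G$ is $(M,\vw)(M',\vw')=(MM',\vw+M\vw')$. For $\vv=\binom ac$ and $\vxi\in\R^k$, let $\vv\otimes\vxi$ be the matrix with rows $a\vxi$ and $c\vxi$. Put
\[
G'=\SL(2,\R),\quad\Gamma'=\Gamma(N),\quad\Gamma=\Gamma'\ltimes\Z^{2k},\quad X=\Gamma\backslash G,
\]
and let $\mu$ be the invariant probability measure on $X$. Let $u(x)=\smatr1x01$ and $a(y)=\smatr{\sqrt y}00{1/\sqrt y}$. For a Schwartz function $h$ on $\R$, $i\in\{1,2\}$ and $0<y\leq1$, our object is
\[
E_i(f,\vxi,y)=\int_\R f\bigl(\Gamma(1_2,\vece_i\otimes\vxi)u(x)a(y)\bigr)h(x)\,dx-\int_Xf\,d\mu\int_\R h\,dx .
\]
We always write $T=y^{-1/2}$.

Let $\mathcal Y(M,\vw)=\max_{\gamma\in\SL(2,\Z)}\operatorname{Im}\gamma M(\sqrt{-1})$ be the height function. For an integer $m\geq1$ and a real $\omega>-1$, let $\Cs^m_\omega$ be the space of $f\in\Cs^m(X)$ for which
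\[
\|f\|_{\Cs^m_\omega}=\sum_{\operatorname{ord}D\leq m}\sup_X\,\mathcal Y^\omega|Df|<\infty ,
\]
where $D$ runs over the monomials in a fixed basis of left invariant vector fields. Let $\langle\cdot\rangle$ denote the distance to the nearest integer point, and put
\[
\delta_{\beta,\vxi}(T)=\sum_{\vr\in\Z^k\setminus\{\bn\}}\|\vr\|^{-\beta}\sum_{j\geq1}\frac{1+\log^+(T\langle j\vr\vxi\rangle/j)}{j^2+Tj\langle j\vr\vxi\rangle}.
\]
The main results of \cite{SV}, Theorems 1.2 and 1.3 there, give
\begin{equation}\label{SVBOUND}
E_i(f,\vxi,y)\ll\|f\|_{\Cs^m_\omega}\bigl(\delta_{\beta,\vxi}(T)+y^{\frac14-\ve}\bigr)
\end{equation}
for $k\geq2$ and integers $\beta\geq\max(8-k,k+1)$, with $m=3(\beta+k+1)$ and $\omega=(\beta-1)/2$.

We shall use a different majorant. For $s>0$ set
\begin{gather*}
\lambda_j(P)=\min_{\vr\in\Z^k\setminus\{\bn\}}\Bigl(\|\vr\|+\frac{P\langle j\vr\vxi\rangle}j\Bigr),\\
\Delta_{s,\vxi}(T)=\frac1T\int_0^T\sum_{j\geq1}j^{-2}\lambda_j(P)^{-s}\,dP .
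\end{gather*}
Replacing the minimum by a sum over $\vr$ and integrating, we see that
\begin{equation}\label{COMPARE}
\Delta_{\beta+1,\vxi}(T)\ll\delta_{\beta,\vxi}(T)\qquad(\beta>k).
\end{equation}
Finally let $\vartheta\geq0$ be the least number such that all positive Laplace eigenvalues of $\Gamma(N)\backslash\mathbb H$ are $\geq\frac14-\vartheta^2$. Then $\vartheta\leq\frac7{64}$ \cite{KS}. Selberg's conjecture is that $\vartheta=0$, and this is known for $N\leq226$ \cite{BLS}.

Our first theorem concerns smooth test functions.

\begin{thm}\label{SMOOTH}
There is $s_1=s_1(k)$ such that the following holds whenever $s>0$ and $\min(m,2\omega+2)>\max(s,s_1)$. Let $i\in\{1,2\}$ and $f\in\Cs^m_\omega$.

\emph{(a)} Uniformly for all $\vxi\in\R^k$,
\[
E_i(f,\vxi,y)\ll\|f\|_{\Cs^m_\omega}\Bigl(\Delta_{s,\vxi}(T)+y^{\frac14}\bigl(\log\tfrac2y\bigr)^{-\frac3{20}}\Bigr).
\]

\emph{(b)} Let $\frac14<\sigma<\frac12-\vartheta$. There is a set $\mathcal Z_\sigma\subset\R^k$, independent of $f$ and $h$, of Hausdorff dimension at most $k-2+4\sigma$, such that for every $\vxi\notin\mathcal Z_\sigma$,
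\[
E_i(f,\vxi,y)\ll_\vxi\|f\|_{\Cs^m_\omega}\bigl(\Delta_{s,\vxi}(T)+y^\sigma\bigr).
\]
\end{thm}

The set $\mathcal Z_\sigma$ has smaller dimension than the set of $\vxi$ which are obstructed for Diophantine reasons. This leads to an exact result. Let $\sigma_i(\vxi)$ be the supremum of those $\sigma$ for which $E_i(f,\vxi,y)=O(y^\sigma)$ for all Schwartz $h$ and all $f\in\bigcap_{m,\omega}\Cs^m_\omega$.

\begin{cor}\label{DIM}
We have $\sigma_i(\vxi)\leq\frac12-\vartheta$ for every $\vxi$, with equality for almost every $\vxi$. For $0<\sigma\leq\frac12-\vartheta$,
\[
\dim_H\{\vxi\in\R^k:\sigma_i(\vxi)<\sigma\}=k-1+2\sigma .
\]
\end{cor}

Our second theorem holds for every $\vxi$, and asks very little of $f$.

\begin{thm}\label{ROUGH}
Let $m\geq1$, $\omega>-1$ and $s_0=\min(m,2\omega+2)$. Suppose that $0<s<m$ and $s\leq2\omega+2$. Then for $i\in\{1,2\}$, $f\in\Cs^m_\omega$ and $\ve>0$, uniformly for $\vxi\in\R^k$,
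\begin{equation}\label{ROUGHUP}
E_i(f,\vxi,y)\ll\|f\|_{\Cs^m_\omega}\Bigl(\Delta_{s,\vxi}(T)+y^{\min(\frac{s_0}{2k+2i},\frac14)-\ve}\Bigr).
\end{equation}
Conversely, if $h$ has compact support and $\int h\neq0$, then for every $\vxi$,
\begin{equation}\label{ROUGHLOW}
\sup_{\|f\|_{\Cs^m_\omega}\leq1}|E_i(f,\vxi,y)|\gg y^{\frac{s_0}{2k+2}} .
\end{equation}
\end{thm}

Following \cite{SV}, we call $\vxi$ \emph{$(\kappa,\alpha)$-LFD} if $\langle j\vr\vxi\rangle\gg j^{-\alpha}\|\vr\|^{-\kappa}$ for all $j\geq1$ and $\vr\in\Z^k\setminus\{\bn\}$.

\begin{cor}\label{SHARP}
Let $h$ be as in \eqref{ROUGHLOW}, and assume one of the following:
\begin{itemize}
\item[(i)] $s_0\leq\frac{k+1}2$, and $\vxi$ is $(\kappa,\alpha)$-LFD for all $\kappa>k$ and $\alpha>1$;
\item[(ii)] $s_0\leq1$, and $1,\xi_1,\ldots,\xi_k$ are algebraic and linearly independent over $\Q$.
\end{itemize}
Then $\sup_{\|f\|_{\Cs^m_\omega}\leq1}|E_1(f,\vxi,y)|=y^{s_0/(2k+2)+o(1)}$ as $y\to0$.
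\end{cor}

Some comments are in order. By \eqref{COMPARE}, Theorem \ref{ROUGH} gives \eqref{SVBOUND} with $m=\beta+2$. If $k=2$ and $\vxi$ is as in (i), it gives the rate $y^{1/4-\ve}$ in both families for functions with two bounded derivatives, whereas \eqref{SVBOUND} asks for $27$ derivatives decaying like $\mathcal Y^{-5/2}$. On the other hand \cite{SV} needs only two derivatives of $h$; we do not try to economize on $h$.

The statement one would most like is that $\sigma_i(\vxi)=\frac12-\vartheta$ for \emph{every} sufficiently Diophantine $\vxi$. We do not prove this, nor do we obtain an exponent above $\frac14$ for a given algebraic $\vxi$. For such $\vxi$, the gain over \eqref{SVBOUND} for smooth $f$ is the logarithm in Theorem \ref{SMOOTH}(a). Also, for $i=2$ there remains a gap between \eqref{ROUGHUP} and \eqref{ROUGHLOW}.

The proofs occupy Sections \ref{REDSEC}--\ref{LOWSEC}. As in \cite{S15} and \cite{SV}, Kloosterman sums are the source of cancellation. However, we do not separate the orbits of $\SL(2,\Z)$ on the Fourier modes of the fibre. We localize $f$ in height and in frequency, and reduce everything to one sum over primitive vectors. Only $k+i$ variables oscillate along a line of such vectors, and this accounts for \eqref{ROUGHUP}. The logarithmic saving adapts the method of Hooley \cite{Hooley} and Fouvry and Michel \cite{FM} to Kloosterman sums whose argument moves with the modulus. Theorem \ref{SMOOTH}(b) comes from a mean square estimate and a standard covering argument.

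We turn to the application. For $\vxi\in\R^2$ let
\[
Q(\vm_1,\vm_2)=\|\vm_1-\vxi\|^2-\|\vm_2-\vxi\|^2
\]
be the form studied by Marklof \cite{Marklof}. For $f\in\Cs_c^\infty(\R^4)$ and a Schwartz function $g$, put
\[
\mathcal N(T)=\frac1{T^2}\sum_{\substack{\vm_1,\vm_2\in\Z^2\\ \vm_1\neq\vm_2}}f\Bigl(\frac{\vm_1}T,\frac{\vm_2}T\Bigr)g\bigl(Q(\vm_1,\vm_2)\bigr),
\]
and let $\mathcal N_\infty$ be the limit as $T\to\infty$ of the corresponding integral. It is proved in \cite[Thm.\ 1.4]{SV} that $\mathcal N(T)-\mathcal N_\infty\ll T^{-\eta}$ under Diophantine conditions, and the largest admissible $\eta$ is asked for in \cite[Remark 1]{SV}. The exponents obtained there are below $\frac1{60}$, even for smooth $f$.

\begin{thm}\label{OPP}
\emph{(a)} Suppose that $\langle\vr\vxi\rangle\gg_\ve\|\vr\|^{-2-\ve}$ for all $\vr\in\Z^2\setminus\{\bn\}$ and $\ve>0$. Then $\mathcal N(T)-\mathcal N_\infty\ll T^{-1/2+\ve}$.

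\emph{(b)} For almost every $\vxi$, and all $f,g$, we have $\mathcal N(T)-\mathcal N_\infty\ll T^{-2/3+\ve}$.

\emph{(c)} For a set of $\vxi$ of positive measure, and every $\eta>\frac23$, the bound $\mathcal N(T)-\mathcal N_\infty\ll T^{-\eta}$ fails for some $f,g$.
\end{thm}

By Schmidt's theorem \cite{Schmidt}, part (a) applies whenever $1,\xi_1,\xi_2$ are algebraic and linearly independent over $\Q$.

\section{Some notation and known results}

We write $e(x)=e^{2\pi ix}$ and $\T=\R/\Z$, and $\tau$ is the divisor function. Implied constants may depend on $k,N,h,m,\omega,s,\sigma,\ve$. The letter $B$ denotes a large constant. Congruences between matrices are modulo $N$.

For $R\in\SL(2,\Z)$ let $\mathcal V_R$ be the set of primitive vectors $\vv=\binom ac\equiv R\vece_1\pmod N$ with $c\neq0$. Each of these is the first column of some $\smatr abcd\equiv R$ in $\SL(2,\Z)$, and
\[
z(\vv)=d/c\in\R/N\Z
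\]
is well defined. For fixed $c$ it has period $cN$ in $a$. Put
\[
S(l,n;c)=\sum_{\substack{a\bmod cN\\ \vv\in\mathcal V_R}}e\Bigl(\frac{la}{cN}+\frac{nz(\vv)}N\Bigr).
\]
These sums satisfy Weil's bound and are twisted multiplicative \cite[Lemmas 6.1, 6.2]{SV}. For $n\neq0$ we thus have
\begin{equation}\label{WEIL}
S(l,n;c)\ll\tau(c)(n,c)^{1/2}|c|^{1/2},
\end{equation}
and, if $t\mid c$ is squarefree and coprime to $ncN/t$,
\begin{equation}\label{MULT}
S(l,n;c)\ll\tau(c/t)|nc|^{1/2}\prod_{p\mid t}\bigl|\Kl\bigl(ln\,\overline{(cN/p)}^{\,2};p\bigr)\bigr| .
\end{equation}
Here $\Kl(b;p)=p^{-1/2}\sum_{x\in\mathbb F_p^\times}e((bx+\bar x)/p)$. Completing the sum in the usual way, \eqref{WEIL} gives, for any interval $I$ and any real $\phi$,
\begin{equation}\label{INC}
\sum_{a\in I,\ \vv\in\mathcal V_R}e\Bigl(\frac{nz(\vv)}N+a\phi\Bigr)\ll\Bigl(1+\frac{|I|}{|c|}\Bigr)(n,c)^{1/2}|c|^{1/2+\ve}.
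\end{equation}
By Katz's vertical Sato--Tate law \cite[Ch.\ 13]{Katz}, pulled back by $x\mapsto bx^2$ as in \cite{FM},
\begin{equation}\label{KATZ}
\frac1{p-1}\sum_{x\in\mathbb F_p^\times}|\Kl(bx^2;p)|\leq\frac8{3\pi}+o(1)\qquad(p\to\infty),
\end{equation}
uniformly in $b$. (For $b=0$ the left hand side is $p^{-1/2}$.)

We also quote \cite[Lemmas 3.1, 3.3]{SV}. If $\kappa>k$ and $\alpha>1$, the vectors which are not $(\kappa,\alpha)$-LFD form a set of dimension $k-1+\max(\frac{k+1}{\kappa+1},\frac2{\alpha+1})$. If $\vxi$ is $(\kappa,\alpha)$-LFD and $s$ is large in terms of $k,\kappa$, then by \eqref{COMPARE},
\begin{equation}\label{LFD}
\Delta_{s,\vxi}(T)\ll\delta_{s-1,\vxi}(T)\ll T^{\ve-2/(\alpha+1)}.
\end{equation}

\section{Reduction to a sum over primitive vectors}\label{REDSEC}

Let $H,Y\geq1$, and put $K=H\sqrt Y$ and $A=a(Y)^{-1}$. Consider a smooth function of some real variables and of $\vw\in\T^{2k}$, where $\vw$ has rows $\vw_1,\vw_2$. We call it \emph{regular} if every derivative of order $j$, with respect to the real variables and the fields $Y^{1/2}\partial_{\vw_1}$ and $Y^{-1/2}\partial_{\vw_2}$, is $O_j(H^j)$. The constants $O_j$ are always uniform in the parameters.

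\subsection{Localization}
Every element of $G'$ can be written uniquely, by columns, as
\[
M(\vp,t)=\bigl(\vp,\ \vp^\perp/\|\vp\|^2+t\vp\bigr),\qquad\vp\in\R^2\setminus\{\bn\},\ t\in\R,
\]
where $\vp^\perp=\binom{-p_2}{p_1}$. Then $dM=d\vp\,dt$ is a Haar measure, and $\Gamma'$ has covolume
\[
V=N^3\zeta(2)\prod_{p\mid N}(1-p^{-2}).
\]
Choose a fundamental domain for $\Gamma'\backslash G'$ whose elements have the form $g=R^{-1}a(Y)g'$. Here $R$ lies in a finite subset of $\SL(2,\Z)$, $Y$ is a power of $4$, and $g'$ lies in a fixed compact set. The elements with a given $Y$ have measure $O(Y^{-1})$.

Assume $\|f\|_{\Cs^m_\omega}=1$. Fix $\psi\in\Cs_c^\infty(G')$ of integral $1$, and put
\[
F^g(M,\vw)=\psi(g'^{-1}M)\,f\bigl(R^{-1}(a(Y)M,\vw)\bigr).
\]
Since $\int_{\Gamma'\backslash G'}\sum_{\gamma\in\Gamma'}\psi(g^{-1}\gamma M)\,dg=1$ for all $M$, we have $E_i=\int\mathcal E(F^g)\,dg$, where
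\[
\mathcal E(F)=\sum_{\gamma\equiv R}\int_\R F\bigl(A\gamma u(x)a(y),\gamma\vece_i\otimes\vxi\bigr)h(x)\,dx-\frac1V\int F\int h .
\]
In the coordinates $(\vp,t,A\vw)$, the derivatives of $F^g$ of order $\leq m$ are $O(Y^{-\omega})$. Convolve in these coordinates with the dyadic dilates of a kernel having small support and $m$ vanishing moments. This gives $F^g=Y^{-\omega}\sum_HH^{-m}F_H$, where $H$ runs over the powers of $2$, and each $F_H$ is regular and supported in a fixed compact set. Hence
\begin{equation}\label{LOC}
E_i(f,\vxi,y)\ll\sum_{H,Y}H^{-m}Y^{-\omega-1}\sup_F|\mathcal E(F)|,
\end{equation}
the supremum being over such regular $F$ and over $R$. If $f$ has mean zero in $\vw$, we may require the same of $F$.

\subsection{A sum over matrices}
Choosing first the bottom row and then the top row, one finds that
\begin{equation}\label{COUNT}
\#\{\gamma\in\SL(2,\Z):\|A\gamma\|\leq Z\}\ll Z^2\qquad(Z>0).
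\end{equation}
Write $A\gamma=T(\vp,\vp')$. Then $A\gamma u(x)a(y)=M(\vp,t)$ with $t=T^2(x+\vp\vp'/\|\vp\|^2)$. Fix $\psi_1\in\Cs_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and put
\[
W(\vp,\vp',\vw)=\psi_1\bigl(\det(\vp,\vp')\bigr)\,h\Bigl(-\frac{\vp\vp'}{\|\vp\|^2}\Bigr)\int_\R F(M(\vp,t),\vw)\,dt .
\]
This function is \emph{admissible}, by which we mean that it satisfies the bounds for a regular function with an extra factor $(1+\|\vp\|+\|\vp'\|)^{-B}$, for every $B$. For admissible $W$ define
\[
\mathcal S(W)=\frac1{T^2}\sum_{\gamma\equiv R}W\Bigl(\frac{A\gamma}T,\gamma\vece_1\otimes\vxi\Bigr)-\frac1V\iiint W(\vp,z\vp,\vw)\,dz\,d\vp\,d\vw .
\]
By \eqref{COUNT}, $\mathcal S(W)\ll1$. If $i=1$, the substitution $x\mapsto t$ and \eqref{COUNT} give
\begin{equation}\label{ES}
\mathcal E(F)=\mathcal S(W)+O(T^{-2}).
\end{equation}
If $i=2$, we also substitute $\gamma\mapsto\gamma\smatr01{-1}0$. Then \eqref{ES} holds with another $R$ and with the admissible function $W(-\vp',\vp,\vw)$, which has the same triple integral.

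\subsection{Summing over the second column}
The matrices with $c=0$ contribute $O(\sqrt Y/T)$ to $\mathcal S(W)$. In the others, replace the second column by $(d/c)\vv$, where $\vv$ is the first column. This moves $A\gamma/T$ by at most $1/T$, so by \eqref{COUNT} it costs $O(H/T)$. The sum over $\gamma$ becomes
\[
\sum_{\vv\in\mathcal V_R}\Psi\Bigl(\frac{A\vv}T,z(\vv),\vv\otimes\vxi\Bigr),\qquad\Psi(\vp,z,\vw)=\sum_{j\in\Z}W\bigl(\vp,(z+jN)\vp,\vw\bigr).
\]
For $\|\vp\|\asymp\rho$, the function $\Psi$ is $\rho^{-1}(1+\rho)^{-4}$ times a regular function of $(\vp/\rho,z,\vw)$. We have $\|A\vv\|\geq1$ on $\mathcal V_R$, and we insert a smooth partition of unity localizing $\|A\vv\|$ to $[P/2,2P]$, for $P=1,2,4,\ldots$. The region $\|\vp\|\leq1/T$ contributes $O(1/T)$ to the triple integral. Hence
\begin{equation}\label{DYAD}
\mathcal S(W)=\sum_P\frac PT\Bigl(1+\frac PT\Bigr)^{-4}\Bigl(\frac{\Sigma(\Psi_P,P)}{P^2}-\frac1V\int\Psi_P\Bigr)+O\Bigl(\frac KT\Bigr),
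\end{equation}
where each $\Psi_P$ is a regular function on $\R^2\times\R/N\Z\times\T^{2k}$, supported in $\|\vp\|\leq2$, and
\[
\Sigma(\Psi,P)=\sum_{\vv\in\mathcal V_R}\Psi\Bigl(\frac{A\vv}P,z(\vv),\vv\otimes\vxi\Bigr).
\]
If $W$ has mean zero in $\vw$, then so has $\Psi_P$. If $W$ comes from the case $i=1$, then $\Psi_P$ is \emph{split}: it is the product of a regular function of $(\vp,\vw)$ and the fixed function $\sum_jh(-z-jN)$.

In the next two sections $\Psi$ is any regular function supported in $\|\vp\|\leq2$. We write $\Sigma=\Sigma_0+\Sigma'$, where $\Sigma_0$ is obtained by replacing $\Psi$ with its mean $\Psi_0$ over $z$.

\section{The leading term}

Fix $B>\max(2k+2,s)$, and put
\[
D(K,P)=\sum_{j\geq1}j^{-2}\min\bigl(1,K/\lambda_j(P)\bigr)^B .
\]

\begin{prop}\label{ZERO}
We have
\[
\frac{\Sigma_0}{P^2}=\frac1V\int\Psi+O\Bigl(D(K,P)+\frac{K\log2P}P\Bigr).
\]
\end{prop}

\begin{proof}
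By M\"obius inversion, $\Sigma_0=\sum_{(j,N)=1}\mu(j)\Sigma_{0,j}$. Here $\Sigma_{0,j}$ is the sum of $\Psi_0(A\vv/P,\vv\otimes\vxi)$ over the vectors with $c\neq0$ in a certain coset of $jN\Z^2$ inside $j\Z^2$. Put $\lambda=\lambda_{jN}(P)$. We claim that
\[
\Sigma_{0,j}=\frac{P^2}{j^2N^2}\Bigl(\int\Psi_0+O\bigl(\min(1,K/\lambda)^B\bigr)\Bigr)+O\Bigl(\mathbf 1_{j\leq P}\frac{P\sqrt Y}j\Bigr).
\]
Summing this over $j$ proves the proposition.

Since $c\neq0$, we trivially have $\Sigma_{0,j}\ll P^2/j^2$. This settles the case $\lambda\leq2K$, so assume $\lambda>2K$. As $\lambda\leq1+P/(2jN)$, we then have $P/(jN)\geq\lambda$, and in particular $j\leq P$. Restore the vectors with $c=0$, at a cost $O(P\sqrt Y/j)$, and apply Poisson summation. We obtain $P^2/(jN)^2$ times the sum, with unimodular coefficients, of the Fourier transform of $\Psi_0(A\vp,\vw)$ over the lattice
\[
\Bigl\{\Bigl(P\Bigl(\frac{\vl}{jN}-\eta\vxi\Bigr),\eta\Bigr):\ \vl\in\Z^2,\ \eta\in\Z^{2\times k}\Bigr\}\subset\R^{2k+2}.
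\]
The origin gives $\int\Psi_0$. All other points have norm $\gg\lambda$: for $\eta=0$ this follows from $P/(jN)\geq\lambda$, and otherwise from the definition of $\lambda$, applied to a nonzero row of $\eta$. The derivatives of $\Psi_0(A\vp,\vw)$ of order $j'$ have $\mathrm L^1$-norm $O(K^{j'})$, so the Fourier transform at a point $\zeta$ is $\ll(K/\|\zeta\|)^B$. Since the lattice points are $\gg\lambda$ apart and $B>2k+2$, the nonzero ones contribute $O((K/\lambda)^B)$.
\end{proof}

\section{Cancellation in the nonzero modes}

\subsection{Test functions of low regularity}

\begin{prop}\label{LINE}
We have $\Sigma'\ll K^{(k+2)/2}P^{3/2+\ve}$. If $\Psi$ is split, then $\Sigma'\ll K^{(k+1)/2}P^{3/2+\ve}$.
\end{prop}

\begin{proof}
Only vectors with $|a|\leq2P\sqrt Y$ and $0<|c|\leq2P/\sqrt Y$ occur. Fix $c$; this fixes $p_2$ and $\vw_2$. Expand $\Psi$ in a Fourier series in the remaining variables $(p_1,z,\vw_1)\in\R/8\Z\times\R/N\Z\times\T^k$, with coefficients $\psi_c(\nu)$, where $\nu=(l,n,\vq)\in\Z^{k+2}$. Parseval's identity gives
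\[
\sum_\nu|\psi_c(\nu)|^2(1+\|\nu\|/H)^{2B}\ll1 .
\]
Since $\sum_{0<|n|\leq x}(n,c)\ll x\tau(c)$, the Cauchy--Schwarz inequality yields
\[
\sum_{\nu:\,n\neq0}|\psi_c(\nu)|(n,c)^{1/2}\ll\tau(c)^{1/2}H^{(k+2)/2}.
\]
If $\Psi$ is split, the sum over $n$ factors out and is bounded, so $k+2$ may be replaced by $k+1$.

For each $\nu$ with $n\neq0$, the sum over $a$ is of the form \eqref{INC}. It is therefore $\ll P\sqrt Y(n,c)^{1/2}|c|^{\ve-1/2}$. Summing over $c$ gives $\Sigma'\ll H^{(k+2)/2}Y^{1/4}P^{3/2+\ve}$, or the same with $k+1$ in the split case.
\end{proof}

\subsection{A logarithmic saving}
For smooth test functions we can afford powers of $K$. Fix $\chi\in\Cs_c^\infty(-4,4)$ equal to $1$ on $[-2,2]$. For $\nu=(\vl,n,\vq,\vr)\in\Z^{2k+3}$ with $n\neq0$, put
\[
U_{P,\nu}(\vxi)=\sum_{\vv\in\mathcal V_R}\chi\Bigl(\frac aP\Bigr)\chi\Bigl(\frac cP\Bigr)e\Bigl(\frac{\vl\vv}{8P}+\frac{nz(\vv)}N+(a\vq+c\vr)\vxi\Bigr).
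\]
Let $P'=P\sqrt Y$, which is a power of $2$. As a function of $(\vv/P',z,\vw)$, the weight $\Psi(A\vv/P,z,\vw)$ is supported in $\|\vv/P'\|\leq2$, and its derivatives of order $j$ are $O(K^{2j})$. Expanding it in a Fourier series, we obtain
\begin{equation}\label{BASIC}
\Sigma'\ll K^{O_k(1)}\sup_\nu\|\nu\|^{-2k-5}|U_{P',\nu}(\vxi)| .
\end{equation}
If $\Psi$ has mean zero in $\vw$, only the $\nu$ with $(\vq,\vr)\neq\bn$ are needed.

\begin{lem}\label{LOG}
Uniformly for $\alpha\in\R$, $l\in\Z$, $n\neq0$ and $C\geq2$,
\[
\sum_{0<|c|\leq C}\frac{|S(\lfloor c\alpha\rfloor+l,n;c)|}{|c|^{1/2}}\ll|n|\,C(\log C)^{-3/20}.
\]
\end{lem}

\begin{proof}
By symmetry we may take $c>0$, and we may assume that $C$ is large. Put $\mathcal L=\log C$ and $Z=C^{1/(\log\mathcal L)^2}$. Write $c=c_1c_2$, where the prime factors of $c_1$ are $\leq Z$ and those of $c_2$ are $>Z$.

By Rankin's trick with exponent $1/\log Z$, only $O(C\mathcal L^{-10})$ values of $c$ have $c_1>C^{1/10}$. Since $\sum_{c\leq C}\tau(c_2)^B\ll_BC(\log\mathcal L)^{O_B(1)}$, the same bound holds for the number of $c$ with $\tau(c_2)>\mathcal L^\ve$. By \eqref{WEIL}, Cauchy--Schwarz and $\sum_{c\leq C}\tau(c)^2\ll C\mathcal L^3$, we may discard all these $c$.

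Choose $q\leq C^{1/2}$ with $\langle q\alpha\rangle\leq C^{-1/2}$, and put $J=\lfloor C^{1/3}\rfloor$. Fix $c_1\leq C^{1/10}$, and cover the range of $c_2$ by $O(C/(c_1J))$ progressions of difference $q$ and length $J$. Along such a progression, $c\alpha$ moves modulo $c_1$ by at most $c_1JC^{-1/2}<1$. Hence $\lfloor c\alpha\rfloor$ takes at most two values modulo $c_1$.

Let $t$ be the product of the primes which divide $c_1$ exactly once and do not divide $nNq$. By \eqref{MULT}, the term for $c$ is
\[
\ll|n|^{1/2}\mathcal L^\ve\tau(c_1/t)\prod_{p\mid t}|\Kl(b_p\bar c_2^{\,2};p)|,
\]
where $(b_p)_{p\mid t}$ is one of two tuples depending only on $c_1$ and the progression. Since $J/t\geq C^{1/5}$, the upper bound sieve shows that each reduced class modulo $t$ contains
\[
\ll\frac Jt\prod_{p\leq Z,\ p\nmid qt}\Bigl(1-\frac1p\Bigr)\ll\frac{J\mathcal L^{\ve-1}}{\varphi(t)}
\]
values $c_2$ of the progression without prime factors $\leq Z$. Summing over these classes by \eqref{KATZ}, and then over the progressions, we find that $c_1$ contributes
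\[
\ll|n|^{1/2}C\mathcal L^{2\ve-1}\,\frac{\tau(c_1/t)}{c_1}\prod_{p\mid t}\Bigl(\frac8{3\pi}+o(1)\Bigr).
\]
The sum over $c_1$ of the last two factors is at most an Euler product over $p\leq Z$, which is
\[
\ll\mathcal L^{8/(3\pi)+\ve}\prod_{p\mid nNq}(1+2/p)\ll|n|^{1/2}\mathcal L^{8/(3\pi)+2\ve}.
\]
The lemma follows, since $1-\frac8{3\pi}=0.151\ldots>\frac3{20}$.
\end{proof}

\begin{prop}\label{LOGPROP}
We have $\Sigma'\ll K^{O_k(1)}P^{3/2}(\log2P)^{-3/20}$.
\end{prop}

\begin{proof}
Put $\alpha=N(\vq\vxi+l_1/(8P))$. Poisson summation in $a$ modulo $cN$ gives
\[
U_{P,\nu}(\vxi)\ll\sum_{0<|c|\leq4P}\frac P{|c|}\sum_{l\in\Z}\frac{|S(\lfloor c\alpha\rfloor+l,n;c)|}{1+l^2}.
\]
By Lemma \ref{LOG} and partial summation this is $\ll|n|P^{3/2}(\log2P)^{-3/20}$. Now use \eqref{BASIC}.
\end{proof}

\subsection{A mean square estimate}

\begin{lem}\label{MEAN}
If $(\vq,\vr)\neq\bn$, then $\int_{\T^k}|U_{P,\nu}(\vxi)|^2\,d\vxi\ll\|\nu\|^5P^{2+\ve}$.
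\end{lem}

\begin{proof}
If $\vq$ and $\vr$ are linearly independent, the frequencies $a\vq+c\vr$ are distinct, and Parseval's identity gives $O(P^2)$.

Otherwise $\vq=q_0\vr'$ and $\vr=r_0\vr'$, with $q_0,r_0$ coprime and $\vr'\in\Z^k\setminus\{\bn\}$. The integral is then the sum over $c'\ll\|\nu\|P$ of $|U^{(c')}|^2$, where $U^{(c')}$ is the part of $U_{P,\nu}(\bn)$ with $q_0a+r_0c=c'$. Clearly $U^{(0)}\ll1$, so let $c'\neq0$.

Choose $\gamma_0\in\SL(2,\Z)$ with bottom row $(q_0,r_0)$. If $\gamma=\smatr abcd\equiv R$, then $\gamma_0\gamma\equiv\gamma_0R$ has bottom row $(c',d')$, and
\[
\frac{d'}{c'}-\frac dc=-\frac{q_0}{cc'} .
\]
When $q_0\neq0$, distinct points of the line $q_0a+r_0c=c'$ have distinct $c$. So we may replace $d/c$ by $d'/c'$, and restore a possible point with $c=0$, at a cost $O(\|\nu\|^2\log2P)$. The first entry of $\gamma_0\vv$ runs through an interval of length $O(P)$, and $\chi(a/P)\chi(c/P)$ has bounded variation along it. Thus \eqref{INC}, for the class $\gamma_0R$, gives
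\[
U^{(c')}\ll(1+P/|c'|)\,|n|^{1/2}|c'|^{1/2+\ve}+\|\nu\|^2\log2P .
\]
Squaring and summing over $c'$ completes the proof.
\end{proof}

\begin{prop}\label{METRIC}
For $\frac14<\sigma<\frac12$ there is a set $\mathcal Z_\sigma\subset\R^k$ of dimension at most $k-2+4\sigma$ with the following property. If $\vxi\notin\mathcal Z_\sigma$ and $\Psi$ has mean zero in $\vw$, then $\Sigma'\ll_\vxi K^{O_k(1)}P^{2-2\sigma}$.
\end{prop}

\begin{proof}
Let $\mathcal Z_\sigma$ be the set of $\vxi$ such that $|U_{P,\nu}(\vxi)|>\|\nu\|^{2k+5}P^{2-2\sigma}$ for infinitely many triples $(P,\nu,R\bmod N)$, with $P$ a power of $2$ and $(\vq,\vr)\neq\bn$. Off this set, the stated bound follows from \eqref{BASIC}.

Now $U_{P,\nu}$ is a trigonometric polynomial of degree at most $L=\lceil8P\|\nu\|\rceil$. Divide $\T^k$ into cubes of side $1/L$. By the Plancherel--P\'olya inequality, the sum over these cubes of $\sup|U_{P,\nu}|^2$ is $\ll L^k\|U_{P,\nu}\|_2^2$. By Lemma \ref{MEAN}, the inequality defining $\mathcal Z_\sigma$ can therefore hold in only
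\[
O\bigl(\|\nu\|^{-3k-5}P^{k-2+4\sigma+\ve}\bigr)
\]
cubes. For $d>k-2+4\sigma$ and small $\ve$, the sum of the $d$th powers of the diameters of all these cubes converges. Hence $\mathcal Z_\sigma$ has $d$-dimensional Hausdorff measure zero.
\end{proof}

\subsection{Proof of the upper bounds}
Insert Proposition \ref{ZERO} into \eqref{DYAD}. Since $D(K,P)$ is non-increasing in $P$, we obtain
\begin{equation}\label{FINAL}
\mathcal S(W)\ll\frac1T\int_0^TD(K,P)\,dP+\mathcal B .
\end{equation}
By Propositions \ref{LINE}, \ref{LOGPROP} and \ref{METRIC}, we may take $\mathcal B$ to be any of
\[
K^{(k+i)/2}T^{\ve-1/2},\qquad K^{O_k(1)}T^{-1/2}(\log2T)^{-3/20},\qquad K^{O_k(1)}T^{-2\sigma}.
\]
Here $i=2$ is allowed for any admissible $W$, and $i=1$ in the split case. The third choice requires that $\vxi\notin\mathcal Z_\sigma$ and that $W$ have mean zero in $\vw$.

We combine this with \eqref{LOC} and \eqref{ES}. If $s<m$ and $s\leq2\omega+2$, then for any $\lambda\geq1$,
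\[
\sum_{H,Y}H^{-m}Y^{-\omega-1}\min\bigl(1,H\sqrt Y/\lambda\bigr)^B\ll\sum_HH^{s-m}\lambda^{-s}\ll\lambda^{-s}.
\]
So the first term of \eqref{FINAL} contributes $O(\Delta_{s,\vxi}(T))$. Next, $H^{-m}Y^{-\omega-1}\leq K^{-s_0}$. Using the first choice of $\mathcal B$ together with $\mathcal S(W)\ll1$, the remaining contribution is
\[
\ll T^\ve\sum_{H,Y}K^{-s_0}\min\bigl(1,K^{k+i}/T\bigr)^{1/2}\ll T^{2\ve-\min(\frac{s_0}{k+i},\frac12)}.
\]
This proves \eqref{ROUGHUP}. If $s_0$ is large in terms of $k$, the second choice gives Theorem \ref{SMOOTH}(a).

For Theorem \ref{SMOOTH}(b), let $f_0$ be the mean of $f$ over $\vw$. The third choice applies to $f-f_0$. The function $f_0$ lives on $\Gamma'\backslash G'$, and the effective equidistribution of horocycles \cite[Thm.\ 1, Rem.\ 3.4]{S13}, used as in \cite[Sec.\ 5]{SV}, gives
\[
E_i(f_0,\vxi,y)\ll\|f\|_{\Cs^4_0}\,y^{1/2-\vartheta-\ve}.
\]
This completes the proof of Theorem \ref{SMOOTH}. \qed

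\section{Lower bounds, and proofs of the corollaries}\label{LOWSEC}

\begin{proof}[Proof of \eqref{ROUGHLOW}]
It suffices to find $f\geq0$ of bounded norm which vanishes on the orbit segment over $\operatorname{supp}h$ and has a large integral. We give two constructions.

The segment has length $O(1/y)$, and $\dim X=2k+3$. Divide a fixed coordinate cube of $X$ into cubes of side $\asymp\rho$, where $\rho$ is a small constant times $y^{1/(2k+2)}$. The segment meets $O(1/(y\rho))$ of them, which is less than half. Placing a bump of height $\rho^m$ in each of the others gives $\int f\,d\mu\gg y^{m/(2k+2)}$.

Next, represent a point of height $\mathcal Y>1$, modulo $\SL(2,\Z)\ltimes\Z^{2k}$, by $(M,\vw)$ with $\operatorname{Im}M(\sqrt{-1})=\mathcal Y$. Then $\vw_2\in\T^k$ is well defined up to sign. Let $Y$ be a large constant times $T^{2/(k+1)}$. At the points of the segment with $\mathcal Y\geq Y$, we have $\vw_2=j\vxi$ for an integer $j\ll1+T/\sqrt Y$. The number of these $j$ is a small multiple of $Y^{k/2}$. So there is an even function $\phi\geq0$ on $\T^k$, made of bumps of height $1$ and width $\asymp Y^{-1/2}$, which vanishes at all these $j\vxi$ and has $\int\phi\gg1$. Take
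\[
f=Y^{-\omega}\phi_1(\mathcal Y/Y)\phi(\vw_2),\qquad 0\leq\phi_1\in\Cs_c^\infty(1,2),\ \phi_1\neq0 .
\]
Left invariant fields move $\vw_2$ with speed $O(\mathcal Y^{-1/2})$, so $\|f\|_{\Cs^m_\omega}\ll1$. Also $\int f\,d\mu\gg Y^{-\omega-1}\gg y^{(2\omega+2)/(2k+2)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{SHARP}]
If $\vxi$ is $(\kappa,\alpha)$-LFD, then
\[
\lambda_j(P)\gg\max(1,P/j^{\alpha+1})^{1/(\kappa+1)},
\]
and hence $\Delta_{s,\vxi}(T)\ll T^{\ve-\min(\frac s{\kappa+1},\frac1{\alpha+1})}$. In case (i), let $\kappa\to k$ and $\alpha\to1$. In case (ii) we may take $\alpha=\kappa\to k$, by \cite{Schmidt}. Now apply Theorem \ref{ROUGH} with $s\to s_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{DIM}]
Let $f$ be a Maass cusp form on $\Gamma(N)\backslash\mathbb H$, of eigenvalue $\frac14-\vartheta^2$ if $\vartheta>0$. Choose $h$ so as to pick out a nonzero Fourier coefficient. Then $E_i$ is a nonzero multiple of $\sqrt y$ times a $K$-Bessel function of a multiple of $y$, and this shows that $\sigma_i(\vxi)\leq\frac12-\vartheta$.

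For $\sigma<\frac12-\vartheta$, apply Theorem \ref{SMOOTH} and \eqref{LFD} with $\alpha=\sigma^{-1}-1$ and $\kappa$ large. As $k-2+4\sigma<k-1+2\sigma$, we get $\sigma_i(\vxi)\geq\sigma$ outside a set of dimension $k-1+2\sigma$. Taking countable unions, we obtain the upper bound for the dimension in the whole range, and the statement for almost all $\vxi$.

For the lower bound let $\theta>2$, and suppose that $0<|\xi_1-b/q|\leq q^{-\theta}$ for infinitely many reduced fractions $b/q$ with $q$ prime. Such $\xi_1$ form a set of dimension $2/\theta$ \cite{BF}. It therefore suffices to prove that $\sigma_i(\vxi)\leq1/\theta$.

Take $\phi_1\in\Cs_c^\infty(1,2)$ and $\phi_2,h\in\Cs_c^\infty(\R)$, all of integral $1$, and put
\[
f(M,\vw)=\sum_{\gcd(c,d)=1}(\phi_1\otimes\phi_2)\bigl((c,d)M\bigr)\,e(cw_{11}+dw_{21}).
\]
Then $f\in\Cs_c^\infty(X)$ and $\int f\,d\mu=0$. Integrating over $x$ gives
\[
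E_i=\frac1{T^2}\sum_{\vv\text{ primitive}}W(\vv/T)e(v_i\xi_1)+O(T^{-2}),\qquad W(\vp)=\frac{\phi_1(p_1)}{p_1}h\Bigl(-\frac{p_2}{p_1}\Bigr).
\]
Let $T=q^{\theta'}$ with $2<\theta'<\theta$. Absorbing $e(v_i(\xi_1-b/q))$ into $W$, we get a weight $W'$ with bounded derivatives and $\widehat{W'}(\bn)=1+o(1)$. By M\"obius inversion and Poisson summation,
\[
E_i=\sum_{j\leq2T}\frac{\mu(j)}{j^2}\sum_{\vl\in\Z^2}\widehat{W'}\Bigl(\frac Tj\Bigl(\vl-\frac{jb}q\vece_i\Bigr)\Bigr)+O(T^{-2}).
\]
The terms with $q\mid j$ give $-(6\pi^{-2}+o(1))q^{-2}$. Splitting the others into residue classes modulo $q$, we see that they are
\[
\ll\sum_{q\nmid j}\bigl(j+T\langle jb/q\rangle\bigr)^{-2}\ll\frac{q^2}{T^2}+\frac{\log q}T=o(q^{-2}).
\]
Thus $|E_i|\gg q^{-2}=y^{1/\theta'}$, and we let $\theta'\to\theta$.
\end{proof}

\section{Application to the Oppenheim problem}

We prove Theorem \ref{OPP}. In place of theta sums we use Poisson summation in half of the variables, which leads directly to the sums $\mathcal S(W)$. Constants may now depend on $f,g,\vxi$, and $T$ is large.

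\subsection{A sum over integer matrices}
Put $\vx=\vm_1-\vm_2$ and $\vz=\vm_2+\frac12\vx-\vxi$, so that $Q=2\vx\vz$. Write $g(2t)=\int h(u)e(ut)\,du$ and
\[
F(\vp,\vz)=f\bigl(\vz+\tfrac12\vp+\vxi/T,\ \vz-\tfrac12\vp+\vxi/T\bigr),
\]
and let $\widehat F$ be the Fourier transform of $F$ in $\vz$. Poisson summation in $\vm_2$ gives
\[
\mathcal N(T)=\sum_{\vx\neq\bn}\sum_{\vl\in\Z^2}(-1)^{\vl\vx}e(-\vl\vxi)\int\widehat F\bigl(\vx/T,T(\vl-u\vx)\bigr)h(u)\,du .
\]
With $\vp=\vx/T$, $\vp'=\vl/T$ and $n=\det(\vx,\vl)$, the integral equals
\begin{equation}\label{WN}
\frac1{T^2}\int\widehat F\Bigl(\vp,\frac{n\vp^\perp}{\|\vp\|^2}+t\vp\Bigr)\,h\Bigl(\frac{\vp\vp'}{\|\vp\|^2}-\frac t{T^2}\Bigr)\,dt .
\end{equation}

Suppose that $n\neq0$. The integrand decays rapidly in $|n|/\|\vp\|$, in $t$, and in $\vp\vp'/\|\vp\|^2$. After multiplication by $\psi_1(\det(\vp,\vp')/n)$, the integral in \eqref{WN} is thus a Schwartz function of $(\vp,\vp')$ with all seminorms $O(|n|^{-B})$. Write $(\vl,\vx)=M\gamma$, where $\gamma\in\SL(2,\Z)$ and $M$ is one of $O(n^2)$ matrices in Hermite normal form. Then $\vl\vxi=\operatorname{tr}(M(\gamma\vece_1\otimes\vxi))$, and $(-1)^{\vl\vx}$ depends only on $M$ and $\gamma$ modulo $2$.

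So the terms with $n\neq0$ form a rapidly convergent combination of sums $\mathcal S(W)$, with $k=N=2$, $H=Y=1$, and $W$ of mean zero in $\vw$. By \eqref{FINAL}, with $B$ large, and \eqref{LFD}, they contribute $O(T^{-1/2+\ve})$ in case (a), and $O(T^{-1+\ve})$ for almost every $\vxi$.

If $n=0$, then $(\vx,\vl)=(c\vr,d\vr)$ with $c\geq1$, $(c,d)=1$ and $\vr\neq\bn$. Put
\[
\Omega(\vp)=\int\widehat F(\vp,t\vp)\,dt=\int F(\vp,\vz)\,\delta(\vp\vz)\,d\vz .
\]
This function has bounded support, and its derivatives of order $j$ are $O(\|\vp\|^{-1-j})$. Omitting $t/T^2$ from \eqref{WN} costs $O(T^{-2+\ve})$ in total. The terms with $d=0$ form a Riemann sum for $h(0)\int\Omega$, and give $\mathcal N_\infty+O(T^{-1+\ve})$. What remains is
\[
\mathcal R(\vxi)=\frac1{T^2}\sum_{\substack{c\geq1,\ d\neq0\\(c,d)=1}}\ \sum_{\vr\neq\bn}\Omega\Bigl(\frac{c\vr}T\Bigr)h\Bigl(\frac dc\Bigr)e(-d\,\vr\vxi_c),\qquad\vxi_c=\vxi+\tfrac c2\tbinom11 .
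\]

\subsection{Proof of (a) and (b)}
Detect $(c,d)=1$ by a sum over $j\mid(c,d)$. Restrict to dyadic ranges $j\asymp J$, $c\asymp C$ and, smoothly, $\|\vr\|\asymp L$. Here $J\ll C$ and $CL\ll T$. Poisson summation in $\vr$ bounds such a piece by
\begin{equation}\label{R1}
\frac L{TJ}\sum_{d\neq0}\tau(d)\Bigl(1+\frac{|d|}C\Bigr)^{-3}\bigl(1+L\langle2d\vxi\rangle\bigr)^{-3},
\end{equation}
and Poisson summation in $d$ bounds it by
\begin{equation}\label{R2}
\frac LT+\frac C{TLJ^2}\sum_{j\asymp J}\ \sum_{\|\vr\|\asymp L}\Bigl(1+\frac CJ\langle2j\vr\vxi\rangle\Bigr)^{-2}.
\end{equation}
The means of these expressions over $\vxi\in\T^2$ are $O(T^\ve L^{-2})$ and $O(L/T)$. Use \eqref{R1} for $L>T^{1/3}$, and \eqref{R2} otherwise. This gives a majorant for $\mathcal R$ which is independent of $f,g$, serves for all $T$ in a dyadic interval, and has mean $O(T^{-2/3+\ve})$. The Borel--Cantelli lemma proves (b).

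In case (a), Khintchine's transference principle gives $\langle d\vxi\rangle\gg|d|^{-1/2-\ve}$. So the points $2d\vxi\in\T^2$ with $|d|\leq D$ are $\gg D^{-1/2-\ve}$ apart, and \eqref{R1} is $\ll T^\ve C/(TJL)$. The points $2\vr'\vxi\in\T$ with $\|\vr'\|\ll JL$ are $\gg(JL)^{-2-\ve}$ apart, and each $\vr'$ arises $O(T^\ve)$ times as $j\vr$. So \eqref{R2} is $\ll T^\ve JL/T$. The smaller of the two bounds is $\ll T^{\ve-1}C^{1/2}\ll T^{\ve-1/2}$, which proves (a).

\subsection{Proof of (c)}
Let $\vxi$ be such that the terms with $n\neq0$ are always $O(T^{-1+\ve})$. Suppose that $\mathcal N(T)-\mathcal N_\infty\ll T^{-\eta}$ for all $f,g$, where $\frac23<\eta<1$. Every $\Omega\in\Cs_c^\infty(\R^2\setminus\{\bn\})$ arises from some $f$, up to a perturbation of size $O(1/T)$ which changes $\mathcal R$ by $O(T^{-1+\ve})$. Hence $\mathcal R(\vxi)\ll T^{-\eta}$ for all such $\Omega$ and all $h\in\Cs_c^\infty(\R)$.

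By the uniform boundedness principle, for fixed supports the implied constant is bounded by a product of $\Cs^B$-norms of $\Omega$ and $h$. Replacing $\vxi$ by $\vxi+\vb/T$ multiplies $\Omega(\vp)h(u)$ by $e(-u\vp\vb)$, and we can separate the variables again by a Fourier series. It follows that
\begin{equation}\label{NEAR}
\mathcal R(\vxi')=o(T^{-2/3})\quad\text{uniformly for }\|\vxi'-\vxi\|\leq T^{-1}(\log T)^4 .
\end{equation}
We show that \eqref{NEAR} fails for a set of $\vxi$ of positive measure.

Fix $\Omega,h\geq0$, not identically zero, supported in $1\leq\|\vp\|\leq2$ and in $[1,2]$. Put $Z=T^{2/3}(\log T)^{-2}$, and let $q\in[Z,2Z]$ be prime. We study $\mathcal R(\vb/q)$ on average over the nonzero $\vb\in(\Z/q\Z)^2$.

For $c\leq T^{2/3}$ we sum over $\vr$ first. If $q\nmid d$, the sum is
\[
\ll(T/c)^2\bigl(1+(T/c)\langle2d\vb/q\rangle\bigr)^{-3},
\]
which has mean $O(1)$. If $q\mid d$ and $cd$ is odd, it is $O(1)$. These terms therefore have mean absolute value $O(T^{-2/3})$ in total. The terms with $q\mid d$ and $cd$ even are nonnegative, and those with $d=2q$ already give $\gg1/q$.

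For $c>T^{2/3}$ we sum over $d$ first. Put $\phi=\vr\vb/q+c(r_1+r_2)/2$, and note that $\|\vr\|<q$. If $\phi\in\Z$, the sum is nonnegative. In any case it is
\[
\ll\sum_{j\mid c}\frac cj\Bigl(1+\frac cj\langle j\phi\rangle\Bigr)^{-2}.
\]
The terms with $q\mid j$ contribute $O(q^{-2}\log T)$ to $\mathcal R$. Consider a term with $q\nmid j$ and $\phi\notin\Z$. If $q\mid\vr\vb$, then $\phi\equiv\frac12$ and $j$ is odd, so the term is $O(1)$. If $q\nmid\vr\vb$, then $2j\phi$ runs evenly through the nonzero multiples of $1/q$ modulo $1$, so the term has mean $O(1)$. The total is
\[
\ll T^{-2}\sum_{c>T^{2/3}}\tau(c)(T/c)^2\ll T^{-2/3}\log T=o(1/q).
\]

By Markov's inequality, $|\mathcal R(\vb/q)|\gg1/q\gg T^{-2/3}$ for at least half of the $\vb$. Let $\mathcal A_q\subset\T^2$ be the union of the squares of side $\rho/q$ centred at these points, where $\rho^2=(\log Z)/Z$. Then $\mathcal A_q$ has measure $\asymp\rho^2$, and there are $\asymp\rho^{-2}$ primes $q$. For $q\neq q'$ the measure of $\mathcal A_q\cap\mathcal A_{q'}$ is $O(\rho^4)$, since in each coordinate there are $O(\rho Z)$ overlapping pairs of intervals, each of length $O(\rho/Z)$. By Cauchy--Schwarz, $\bigcup_q\mathcal A_q$ has measure $\gg1$.

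The $\vxi$ which lie in this union for infinitely many $T=2^j$ thus form a set of positive measure. Since $\rho/q\ll T^{-1}(\log T)^{7/2}$, they violate \eqref{NEAR}. This completes the proof of Theorem \ref{OPP}. \qed

\end{document}
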